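# The graphical lasso needs polynomially many samples

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that the $l_1$-penalized normal likelihood estimator of a concentration matrix, known as SPICE or the graphical lasso, can fail on the simplest sparse models. For every $\varepsilon>0$ there are $p\times p$ concentration matrices with bounded degree and bounded condition number on which it is inconsistent in the operator norm when $\log p\ll n\le p^{1-\varepsilon}$, for all values of the tuning parameter at once. Other estimators need only $n\gg\log p$ on these models. When the penalty dominates the noise, the failure also occurs entrywise and cannot be repaired by thresholding, and we prove a matching upper bound: for maximum degree $d$, the critical sample size is $p^{1-\Theta(1/\log d)}$. We also show that the maximum likelihood estimator computed on the true bounded-degree graph is consistent when $p=o(n^2)$, and can be inconsistent when $p\ge n^{2+\varepsilon}$.

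## 1. Introduction

Sparsity is expected to let us estimate a large covariance matrix, or its inverse, from a number of observations $n$ that grows only logarithmically with the dimension $p$. The natural loss for this purpose is the operator norm, which controls eigenvalues, principal components and discriminant directions. For covariance matrices with sparse rows, Bickel and Levina (2008) showed that thresholding meets this expectation.

For the inverse, or concentration matrix, the standard method is $l_1$-penalized normal likelihood (Yuan and Lin, 2007; d'Aspremont et al., 2008; Friedman et al., 2008). Rothman et al. (2008), who called it SPICE, analyzed it assuming only bounded eigenvalues. With $s$ non-zero off-diagonal entries, they obtained the Frobenius rate $\sqrt{(p+s)\log p/n}$ and, for a correlation-based version, the operator norm rate $\sqrt{(s+1)\log p/n}$. A connected graph has $s\ge p-1$, so these bounds require $n\gg p$ even when all degrees are bounded. Ravikumar et al. (2011) obtained bounds in terms of the maximum degree $d$, but under an irrepresentability condition on the Hessian of the likelihood. Comparable results without that condition have been missing; see the survey of Janková and van de Geer (2018).

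Methods that work column by column need no such condition. When the degree and the eigenvalues are bounded, they attain the minimax operator norm rate $\sqrt{\log p/n}$ (Cai et al., 2011, 2016; Sun and Zhang, 2013; Ren et al., 2015). In regression, irrepresentability matters to the lasso for selection but not for estimation, so one might expect that only a better proof is needed for the graphical lasso. The negative results we know of are compatible with that view. Meinshausen (2008) gave a four-variable example where the selected graph is wrong although the estimate converges, and thresholding has been proposed as a remedy for such errors (Wang and Allen, 2021). The failures studied by Heinävaara et al. (2016) and Kelner et al. (2020) are tied to strong dependence among the variables.

A second group of methods tries to remove the bias of the $l_1$ penalty, by using concave penalties (Lam and Fan, 2009) or by selecting a graph and refitting (Zhou et al., 2011). Their benchmark is the maximum likelihood estimator on the true graph (Dempster, 1972). Rothman et al. (2008) already raised the question of how a select-and-refit procedure behaves. Existing guarantees either involve $s$, or involve the $l_\infty$ operator norm of the inverse of the restricted Hessian (Fan et al., 2014; Loh and Wainwright, 2017).

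In this paper we show that in both cases the difficulty lies with the estimator. On models with bounded degree and bounded eigenvalues, the worst-case sample size for operator norm consistency is nearly $p$ for the graphical lasso, however it is tuned. For maximum likelihood with a known graph it is nearly $\sqrt p$. In particular, the dependence on $s$ in the bound of Rothman et al. (2008) cannot be improved by any power, even on graphs of bounded degree.

Section 2 gives the results for the graphical lasso. Section 3 constructs the models behind the lower bounds. Section 4 treats maximum likelihood with a known graph, with one calculation left to the Appendix. Section 5 discusses what remains open.

## 2. Analysis of the graphical lasso

We observe $n$ i.i.d. $\mathcal N(0,\Sigma_0)$ vectors in $\mathbb R^p$, with sample covariance $\hat\Sigma=[\hat\sigma_{ij}]$, and put $\Omega_0=\Sigma_0^{-1}$. For a matrix $X$, we write $\|X\|$, $\|X\|_F$ and $\|X\|_{\rm row}$ for the operator norm, the Frobenius norm and the largest absolute row sum, and $|X|_r$ for the entrywise $l_r$ norm. The off-diagonal part of $X$ is $X^-$. For a set $T$ of index pairs, $P_TX$ is $X$ with the entries outside $T$ set to zero. The letters $c,C$ denote positive constants that may change from line to line and never depend on $n$, $p$ or $\lambda$.

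Throughout, $S$ is a non-negative definite matrix with positive diagonal. For $\lambda>0$ let

$$\hat\Omega_\lambda(S)=\arg\min_{\Omega\succ0}\{\operatorname{tr}(\Omega S)-\log\det\Omega+\lambda|\Omega^-|_1\}.\tag{1}$$

The graphical lasso is $\hat\Omega_\lambda=\hat\Omega_\lambda(\hat\Sigma)$. The minimizer in (1) exists, and it is the unique $\Theta\succ0$ such that

$$\Theta^{-1}=S+\lambda Z,\qquad Z_{ii}=0,\quad |Z|_\infty\le1,\quad Z_{ij}=\operatorname{sign}\Theta_{ij}\ \text{ if } i\ne j,\ \Theta_{ij}\ne0\tag{2}$$

(Ravikumar et al., 2011). It follows that if the variables split into blocks with $|S_{ij}|\le\lambda$ between blocks, then (1) can be solved block by block (Witten et al., 2011; Mazumder and Hastie, 2012).

Let $\mathcal U(p,d,K)$ be the class of $p\times p$ concentration matrices satisfying:

A1: Each row of $\Omega_0$ has at most $d$ non-zero off-diagonal entries.

A2: The eigenvalues of $\Omega_0$ lie in $[1/K,K]$.

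**Theorem 1.** *For every $K>1$ there are constants $\tau\in(0,1)$, $d$, $c>0$ and a sequence $\Omega_0\in\mathcal U(p,d,K)$ such that, if $p\to\infty$ and $n/\log p\to\infty$, then with probability tending to 1,*

$$\inf_{\lambda>0}\|\hat\Omega_\lambda-\Omega_0\|\ge c\min\Big\{1,\sqrt{p^{\tau}/n}\Big\}.\tag{3}$$

*Any given $\tau<1$ is attained when $K$ is large enough.*

The infimum is inside the probability, so no data-driven choice of $\lambda$ helps. For comparison, $\hat\Sigma^{-1}$ has error of order $\sqrt{p/n}$ when $n\ge2p$. In the worst case, then, the penalty improves on no regularization by only an arbitrarily small power of $p$.

Theorem 1 rests on a deterministic result, which applies to any input matrix $S$.

**Theorem 2.** *For every $K>1$ there is $a>0$ such that the following holds for every sufficiently large $d$, with constants $\eta,c,C>0$ depending only on $d$ and $K$. Put $p_*=p^{1-a/\log d}$. For all large $p$ there is $\Omega_0\in\mathcal U(p,d,K)$ such that, whenever $|S-\Sigma_0|_\infty\le\eta\lambda$,*

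$$\|\hat\Omega_\lambda(S)-\Omega_0\|\ge c\min\{1,\lambda\sqrt{p_*}\},\qquad|\hat\Omega_\lambda(S)-\Omega_0|_\infty\ge c\min\{1,\lambda+\lambda^2p_*\}.$$

*If also $\lambda^2p_*\ge C$, then thresholding the entries of $\hat\Omega_\lambda(S)$ at any common level fails to recover the graph of $\Omega_0$.*

*The non-zero entries of $\Omega_0$ are at least $c$ in absolute value. The matrix $\Sigma_0$ has unit diagonal and at most $C$ non-zero entries per row.*

Both bounds are sharp apart from the value of $a$.

**Theorem 3.** *Let $d\ge2$, $\Omega_0\in\mathcal U(p,d,K)$ and $p^*=p^{1-1/(4K^4\log d)}$. There are $c,C>0$ depending only on $d$ and $K$ such that, if $|S-\Sigma_0|_\infty\le\lambda$ and $\lambda^2p^*\le c$, then*

$$\|\hat\Omega_\lambda(S)-\Omega_0\|\le C\lambda\sqrt{p^*},\qquad|\hat\Omega_\lambda(S)-\Omega_0|_\infty\le C(\lambda+\lambda^2p^*).$$

*Note.* Take $\lambda$ to be a large multiple of $\sqrt{\log p/n}$, as is usual in the theory. For fixed $K>1$, Theorems 2 and 3 say that the sample size needed for consistency in either norm is $p^{1-\Theta(1/\log d)}$. The models of Theorem 2 are otherwise easy: $\Sigma_0$ is also sparse, so thresholding $\hat\Sigma$ and inverting attains the rate $\sqrt{\log p/n}$. The three theorems also hold when the diagonal is penalized. The proofs are the same, with $Z_{ii}=1$ in (2).

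We prove Theorem 2 in Section 3 and the other two here.

*Proof of Theorem 1.* Fix $\varepsilon\in(0,1)$. Apply Theorem 2 with $\min(K,2)$ in place of $K$, and with $d$ so large that $a/\log d\le\varepsilon$. Use it in dimension $q=\lfloor p^\alpha/2\rfloor$, where $\alpha\in(0,1]$ is chosen below, and call the resulting matrix $\Omega^{(q)}$. Put

$$\Omega_0=\Omega^{(q)}\oplus K^{-1}I_{p-q},\qquad\lambda_*=\sqrt{2\log p/n}.$$

By Bernstein's inequality, $\hat\sigma_{ii}/\sigma_{0ii}\to1$ in probability, uniformly in $i$. Given the observations of variable $i$, the entries $\hat\sigma_{ij}$ with $j\neq i$ in the second block are i.i.d. $\mathcal N(0,K\hat\sigma_{ii}/n)$. Hence the following hold with probability tending to 1.

1. On the first block, $|\hat\Sigma-\Sigma_0|_\infty\le C_0\sqrt\alpha\,\lambda_*$, with $C_0$ an absolute constant.
2. The entries of $\hat\Sigma$ between the blocks are at most $(1+o(1))\sqrt{K(1+\alpha)}\,\lambda_*$ in absolute value, since there are at most $p^{1+\alpha}$ of them.
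3. A fixed row of the second block has at least $p^{1-K^{-1/5}}$ off-diagonal entries with $|\hat\sigma_{ij}|\ge K^{7/8}\lambda_*$, since each has this property with conditional probability $p^{-K^{-1/4}+o(1)}$.

Choose $\alpha$ so that $1+\alpha<K^{1/2}$ and $C_0\sqrt\alpha\le\eta K^{3/4}$. If $\lambda\ge K^{3/4}\lambda_*$, the blocks separate, and Theorem 2 gives an error of at least $c\min\{1,\lambda_*q^{(1-\varepsilon)/2}\}$. If $\lambda<K^{3/4}\lambda_*$, then (2) and item 3 give

$$\|\hat\Omega_\lambda^{-1}-\Sigma_0\|\ge(K^{7/8}-K^{3/4})\,\lambda_*\,p^{(1-K^{-1/5})/2}.$$

By A2, $\|\hat\Omega_\lambda-\Omega_0\|\ge c\min\{1,\|\hat\Omega_\lambda^{-1}-\Sigma_0\|\}$. This proves (3) with $\tau=\min\{\alpha(1-\varepsilon),1-K^{-1/5}\}$. For $K\ge2$ the constant $\eta$ does not depend on $K$, so for large $K$ we get $\alpha=1$ and $\tau=1-\varepsilon$. □

The same argument applies to the correlation-based estimator of Rothman et al. (2008),

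$$\tilde\Omega_\lambda=\hat W^{-1}\hat\Omega_\lambda(\hat\Gamma)\hat W^{-1},\qquad\hat W^2=\operatorname{diag}\hat\Sigma,\quad\hat\Gamma=\hat W^{-1}\hat\Sigma\hat W^{-1},$$

outside an arbitrarily narrow window of values of $\lambda$.

**Corollary 1.** *For every $K>1$ and $A>1$, the first assertion of Theorem 1 holds for $\tilde\Omega_\lambda$, with the infimum taken over $\lambda\notin(\lambda_*/A,A\lambda_*)$. For fixed $K$, any given $\tau<1$ is attained when $A$ is large enough.*

*Proof.* Take $\Omega_0=\Omega^{(q)}\oplus I$. Items 1 and 2 hold for $\hat\Gamma$, with a larger absolute constant $C_0$ and with $K$ replaced by 1. In item 3, at least $p^{1-A^{-1/2}}$ entries exceed $A^{-1/2}\lambda_*$. Choose $\alpha\le 1$ with $1+\alpha<A^2$ and $C_0\sqrt\alpha\le\eta A$. We obtain the bound for $\hat\Omega_\lambda(\hat\Gamma)$, with $\tau=\min\{\alpha(1-\varepsilon),1-A^{-1/2}\}$. It transfers to $\tilde\Omega_\lambda$ because $\|\hat W-I\|=O_P(\lambda_*)$ is of smaller order than the right side of (3). □

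*Proof of Theorem 3.* We use interpolation in the manner of Meyers (1963). Put $\theta=1/(2K^4\log(d+2))<1/2$, $1/r=(1-\theta)/2$ and $1/r'=(1+\theta)/2$. Note that $p^{1/r}\le\sqrt{p^*}$. For a matrix $X$ with rows $X_i$, define

$$\|X\|_\circ=\Big(\sum_i|X_i|_{r'}^{\,r}\Big)^{1/r}.$$

Hölder's inequality gives $\|XY\|_\circ\le\|X\|_\circ\|Y\|_\circ$ and $|Xv|_r\le\|X\|_\circ|v|_r$. Applying the latter to eigenvectors shows that $\|X\|\le\|X\|_\circ$ for symmetric $X$.

By the Riesz–Thorin theorem for mixed norms (Benedek and Panzone, 1961), a linear map on complex matrices with norm $A_0$ for $\|\cdot\|_F$ and norm $A_1$ for $\|\cdot\|_{\rm row}$ has norm at most $A_0^{1-\theta}A_1^\theta$ for $\|\cdot\|_\circ$. Since $\|\Omega_0\|_{\rm row}\le K\sqrt{d+1}$, multiplication by $\Omega_0$ on either side is bounded for $\|\cdot\|_\circ$. Moreover, the map $\mathcal LE=E-K^{-2}\Omega_0E\Omega_0$ has norm at most

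$$\kappa=(1-K^{-4})^{1-\theta}(d+2)^\theta<1.$$

For symmetric $E$ with $\|E\|_\circ\le c$, the Neumann series gives

$$(\Sigma_0+E)^{-1}=\Omega_0-\Omega_0E\Omega_0+D(E),\qquad\|D(E)\|_\circ\le C\|E\|_\circ^2.\tag{4}$$

Let $N=S-\Sigma_0$ and define $\Phi(E)_{ii}=N_{ii}$. For $i\ne j$, let $\Phi(E)_{ij}$ be the point of $[N_{ij}-\lambda,N_{ij}+\lambda]$ closest to the $(i,j)$ entry of

$$E+K^{-2}(\Sigma_0+E)^{-1}=K^{-2}\Omega_0+\mathcal LE+K^{-2}D(E).$$

We always have $|\Phi(E)_{ij}|\le2\lambda$. Each interval contains zero, so off the support of $\Omega_0$ we also have $|\Phi(E)_{ij}|\le|(\mathcal LE+K^{-2}D(E))_{ij}|$. Therefore

$$\|\Phi(E)\|_\circ\le C_1\lambda p^{1/r}+\kappa\|E\|_\circ+C\|E\|_\circ^2.$$

If $\lambda^2p^*$ is small, $\Phi$ maps the symmetric matrices with $\|E\|_\circ\le2C_1\lambda p^{1/r}/(1-\kappa)$ into themselves. By Brouwer's theorem it has a fixed point $E$ there. The fixed point equation says that $(\Sigma_0+E)^{-1}$ satisfies (2), and both bounds follow from (4). □

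## 3. The tree-based construction

The penalty shifts the fitted covariance by $\lambda$ on each edge. We arrange the variables along a tree so that the shifts at the children of a node add up to a pattern large enough to create false edges at that node. This pattern has mean zero, so a linear method would not pass it further up. Its *signs* do not have mean zero, and by (2) it is the signs that determine the next shift. The process therefore repeats at every level, and the blocks of false edges widen geometrically.

Fix $\rho\in(0,1/100]$ with $[1-2\rho,1+2\rho]\subset[1/K,K]$. Let $g=4^{2m+1}$, let $B$ be a power of 4 with $16\le B\le g$, and put

$$k=3g/4,\qquad\gamma=\sqrt B/2.$$

In this section, constants (including those in $O(\cdot)$) depend only on $\rho$, $g$ and $B$, and not on the height of the tree.

### *3.1. The base model*

Let $\mathbb G=\mathbb F_4^m\times\mathbb F_4^m\times\mathbb F_4$, a group of order $g$ with elements $u=(u_1,u_2,u_3)$. A *line* is a set of four elements that differ only in $u_3$. Let $\chi$ be a non-trivial additive character of $\mathbb F_4$, so that $\chi=\pm1$, and put $\chi_a(u)=\chi(a\cdot u)$. Child labels and summation indices $a$ below range over the $k$ elements of $\mathbb G$ with $a_3\neq0$. These $\chi_a$ form an orthogonal basis of the functions that sum to zero on every line.

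Define $\varphi(u)=-3$ if $u_3=u_1\cdot u_2$, and $\varphi(u)=1$ otherwise. Then $\varphi$ sums to zero on every line, whereas $\operatorname{sign}\varphi=(1+\varphi)/2$ has mean $1/2$. The following is the classical computation for the inner-product bent function.

**Lemma 1.** *There are signs $\kappa_a=\pm1$ with $\sum_a\kappa_a\chi_a=(\sqrt g/2)\,\varphi$.*

*Proof.* We have $\varphi(u)=-\sum_{t\ne0}\chi(t(u_3+u_1\cdot u_2))$. In the average of $\varphi\chi_a$, summing over $u_3$ forces $t=a_3$, and summing over $u_1$ then forces $u_2=a_1/a_3$. The average is thus $\pm4^{-m}=\pm2/\sqrt g$. □

Take a complete $k$-ary tree of height $L\ge2$, with the leaves at level 0, and denote the children of a node $\nu$ by $\nu a$. A node $\nu$ at level $l$ carries two sets of variables.

- $U_\nu$ is one copy of $\mathbb G$, and forms a single *cell*.
- $V_\nu$ consists of $(g/B)^l$ numbered copies of $\mathbb G$, so it has $b_l=g(g/B)^l$ variables. Each copy is divided into *cells* of size $B$ that are unions of lines.

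The number of cells in $V_{\nu a}$ equals the number of copies of $\mathbb G$ in $V_\nu$, and we number them by the same index $x$. Write $U$ and $V$ for the unions over all nodes. Define a square matrix $M$ whose only non-zero entries are

$$\begin{aligned}M_{ij}&=\chi_a(u)/g,&&i=u\in U_\nu,\quad j\in U_{\nu a},\\ M_{ij}&=\kappa_a\chi_a(v)/\sqrt{gB},&&i=(x,v)\in V_\nu,\quad j\text{ in cell }x\text{ of }V_{\nu a}.\end{aligned}$$

Thus $M$ maps the normalized indicators of the non-root cells to orthonormal vectors, and vanishes on their orthogonal complement. Let $\Pi_{\rm cell}$ and $\Pi_{\rm line}$ average over cells and over lines. Then

$$M^TM=\Pi_{\rm cell}\ \text{ off the root},\qquad MM^T=I-\Pi_{\rm line}\ \text{ off the leaves},\qquad M^2=0,\tag{5}$$

and the first two products vanish at the root and at the leaves, respectively. So $Q=M+M^T$ satisfies $Q^3=Q$ and $\|Q\|=1$. The base model is

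$$\Sigma_*=I+\rho Q,\qquad\Omega_*=\Sigma_*^{-1}=I-\frac{\rho Q-\rho^2Q^2}{1-\rho^2}.$$

In this model $U$ and $V$ are independent.

Let $T_0$ consist of the support of $Q$ and all pairs in a common cell, including the diagonal. Let $O=O_U\cup O_V$ consist of the pairs that lie in a common root cell (of $U$ or of $V$) but on different lines. By (5), the support of $\Omega_*$ is exactly $T_0\setminus O$, and its non-zero entries are at least $c$ in absolute value. Put

$$T_1=\bigcup_\nu U_\nu\times V_\nu,\qquad T=T_0\cup T_1\cup T_1^T.$$

Define $J_l$ and $F_l$ to be supported on the blocks $U_\nu\times V_\nu$ of level $l$, with entries $1$ and $\varphi(u+v)$, respectively, at position $(u,(x,v))$. We have $M^TJ_l=J_lM=0$ and $MF_l=F_lM^T=0$. In particular, $Q$ annihilates $F_0$ and $J_L$ on both sides. For $l<L$, Lemma 1 and (5) give

$$MJ_lM^T=\gamma F_{l+1},\qquad M^TMJ_l=J_lM^TM=J_l.\tag{6}$$

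### *3.2. The linearized problem*

For symmetric $X$ supported on $T$, put $\mathcal H_*X=P_T(\Sigma_*X\Sigma_*)$. This operator acts separately on the $T_0$ part and the $T_1$ part of $X$.

**Lemma 2.** $|\mathcal H_*^{-1}Y|_\infty\le C|Y|_\infty$.

*Proof.* The set $T_0$ is the disjoint union of the within-cell pairs and the supports of $M$ and $M^T$. Each of these three is a union of rectangles with disjoint row sets and disjoint column sets. Hence $\|P_{T_0}X\|\le3\|X\|$, and for $X$ supported on $T_0$,

$$\|\mathcal H_*X-X\|\le3(2\rho+\rho^2)\|X\|\le\|X\|/2.$$

Since $T_0$ has boundedly many pairs per row, $\|\mathcal H_*^{-1}Y\|\le2\|Y\|\le C|Y|_\infty$ on this part.

On $T_1$ we have $\mathcal H_*=I+\rho^2\mathcal K$, where $\mathcal K=\mathcal K_++\mathcal K_-$, with $\mathcal K_+X=MXM^T$ and its adjoint $\mathcal K_-X=P_{T_1}(M^TXM)$. By (5), $\mathcal K_+^2=0$ and $\mathcal K_+\mathcal K_-\mathcal K_+=\mathcal K_+$. Thus $\mathcal K^3=\mathcal K$, and

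$$\mathcal H_*^{-1}=I-(\rho^2\mathcal K-\rho^4\mathcal K^2)/(1-\rho^4).$$

This is bounded for $|\cdot|_\infty$ because $M$ has bounded absolute row and column sums. □

For the rest of this section, choose $B$ so that $5\le\rho^2\gamma<10$, and let $g\ge4B$. Define a symmetric matrix $Z$ supported on $T$, with zero diagonal. Off the diagonal, it equals $\operatorname{sign}\Omega_*$ on $T_0\setminus O$, equals 1 on $O$, and equals $\sum_l\operatorname{sign}F_l=\frac12\sum_l(J_l+F_l)$ on $T_1$. Put $X_*=-\mathcal H_*^{-1}Z$.

**Lemma 3.** *(a) Outside $T$, the entries of $\Sigma_*X_*\Sigma_*$ are at most $\rho$ in absolute value.*

*(b) If $\nu$ is not a leaf, then $Z_{ij}(X_*)_{ij}\ge1.4$ on $U_\nu\times V_\nu$.*

*(c) If $(u,u')\in O_U$, then rows $u$ and $u'$ of $P_{T_1}X_*$ have inner product $b_L/4$.*

*Proof.* Restrict each of $I,\Pi_{\rm line},\Pi_{\rm cell},M,M^T$ to the columns of one level of $U$ or of $V$. By (5), and since $\Pi_{\rm line}M=0$ and $M\Pi_{\rm cell}=M$, these restrictions span an algebra. All its members are supported on $T_0$, and it contains $\Omega_*$. It also contains $Z_0=P_{T_0}Z$, because the non-zero entries of $M$ have constant absolute value on $U$ and on $V$, and the signs within cells depend only on the level and on whether the pair shares a line. So the $T_0$ part of $X_*$ is $-\Omega_*Z_0\Omega_*$. It contributes exactly $-Z_0$ to $\Sigma_*X_*\Sigma_*$, and hence nothing outside $T$.

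For the $T_1$ part, (6) shows that for $l<L$ and any scalars $x,y$,

$$\Sigma_*(xJ_l+yF_{l+1})\Sigma_*=\Big(x+\frac{\rho^2y}{\gamma}\Big)J_l+(y+\rho^2\gamma x)F_{l+1}+\rho\Big(x+\frac y\gamma\Big)(MJ_l+J_lM^T).$$

The matrices $MJ_l$ and $J_lM^T$ have disjoint supports outside $T$, and entries in $[-1,1]$. Setting the first two coefficients equal to $-1/2$ yields

$$P_{T_1}X_*=-\tfrac12(F_0+J_L)+\sum_{l<L}(xJ_l+yF_{l+1}),\qquad x=-\frac{1-\rho^2/\gamma}{2(1-\rho^4)},\quad y=\frac{\rho^2\gamma-1}{2(1-\rho^4)}.$$

Here $-0.51\le x\le-0.49$ and $2\le y\le5$, which gives (a) and (b). At the root the entries are $-\frac12+y\varphi(u+v)$. By Lemma 1, the average over $v$ of $\varphi(u+v)\varphi(u'+v)$ is $(4/g)\sum_a\chi_a(u+u')$. This vanishes when $u$ and $u'$ lie on different lines, which gives (c). □

### *3.3. The exact solution*

We now add weak true edges at the leaves to start the process. There are two variants. In variant 0, $\Lambda$ is the restriction of $Z$ to $O_V$ and to the leaf blocks $U_\nu\times V_\nu$ and their transposes. In variant 1, we also include $O_U$. For small $\sigma>0$, let $\Sigma$ be $(\Omega_*+\sigma\Lambda)^{-1}$ rescaled to have unit diagonal, and let $\Omega=\Sigma^{-1}$. We claim that

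$$\begin{gathered}\Sigma\text{ has at most }C\text{ non-zero entries per row},\qquad|\Sigma-\Sigma_*|_\infty\le C\sigma,\\ \Sigma_{ij}=0\text{ unless }i,j\text{ belong to equal or adjacent nodes}.\end{gathered}\tag{7}$$

To see this, associate with each leaf the span of its coordinate vectors and their images under $M$. Associate with each root cell the vectors supported on it that are constant on lines. These subspaces are mutually orthogonal and invariant under $Q$ and $\Lambda$, and $\Lambda$ vanishes on their orthogonal complement. So $(\Omega_*+\sigma\Lambda)^{-1}-\Sigma_*$ is a sum of matrices of norm $O(\sigma)$. Each is supported on a root cell, or on a leaf together with its parent. These sets have bounded size and bounded overlap, and (7) follows.

For small $\sigma$, the matrix $\Omega$ satisfies A2, and its degree is at most $kg+3g\le g^2$.

The root rows of the solution will have very large $l_1$ norm, so the usual entrywise expansion of the inverse is not accurate enough. We deal with this by a change of variables. Write a symmetric $X$ supported on $T$ as $X_0+\Xi+\Xi^T$, with $X_0$ supported on $T_0$ and $\Xi$ on $T_1$, and put

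$$\Theta(X)=\Omega+X+\Xi\Sigma\Xi^T.$$

By (7), the last term involves only pairs of $U$ variables in equal or adjacent nodes. All such pairs lie in $T_0$, so $\Theta(X)$ is supported on $T$.

**Lemma 4.** *Let $\lambda^2b_L\le\delta^2$ with $\delta$ sufficiently small, and let $|X-\lambda X_*|_\infty\le\lambda$. Then $\Theta(X)\succ0$ and*

$$\Theta(X)^{-1}=\Sigma-\Sigma X\Sigma+D(X),\qquad|D(X)|_\infty\le C\delta\lambda.$$

*Proof.* Put $\Psi=\Xi\Sigma$. The blocks of $\Xi$ have $g$ rows and at most $b_L$ columns. Together with (7), this gives $\|\Psi\|\le C\delta$ and $|\Psi e_j|_2\le C\lambda$ for every coordinate vector $e_j$. Also $\|X_0\|\le C\lambda$ and $\lambda\le\delta$. Now

$$\Theta(X)=\Theta_1+X_0,\qquad\Theta_1=(I+\Psi)\Omega(I+\Psi)^T.$$

Both $\Theta_1$ and $\Theta(X)$ are positive definite, with inverses within $O(\delta)$ of $\Sigma$ in the operator norm.

The vector $w_j=(I+\Psi)^{-1}e_j$ is within $O(\delta\lambda)$ of $e_j-\Psi e_j$ in Euclidean norm. Hence

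$$(\Theta_1^{-1})_{ij}=w_i^T\Sigma w_j=\big(\Sigma-\Sigma(\Xi+\Xi^T)\Sigma\big)_{ij}+O(\delta\lambda).$$

Finally, $\Theta(X)^{-1}-\Theta_1^{-1}=-\Theta_1^{-1}X_0\Theta(X)^{-1}$ is within $O(\delta\lambda)$ of $-\Sigma X_0\Sigma$ in the operator norm. □

We fix the remaining constants in the following order. First $\delta$ is sufficiently small. Then $\eta=\delta$ and $\sigma=\delta^2B/(20g)$. Last, $\lambda_0$ is sufficiently small in terms of these.

**Proposition 1.** *Let $\lambda\le\lambda_0$, $\lambda^2b_L\le\delta^2$ and $|S-\Sigma|_\infty\le\eta\lambda$. In variant 0, assume also that $\lambda^2b_L\ge\delta^2B/g$. Then $\Theta=\hat\Omega_\lambda(S)$ satisfies*

$$|\Theta_{ij}|\ge\lambda\ \text{ on }U_{\rm root}\times V_{\rm root},\qquad\Theta_{ij}-\Omega_{ij}\ge\lambda^2b_L/5-C\lambda\ \text{ on }O_U.$$

*In variant 0, moreover, $\Theta_{ij}\ge3\sigma$ on $O_U$, while $|\Theta_{ij}|\le2\sigma$ on the leaf blocks $U_\nu\times V_\nu$.*

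*Proof.* We follow the witness and fixed point method of Ravikumar et al. (2011), but on the much larger set $T$ in place of the true support. Put $N=S-\Sigma$ and $\mathcal HX=P_T(\Sigma X\Sigma)$. By Lemma 2 and (7), $\mathcal H^{-1}$ is bounded for $|\cdot|_\infty$ and differs from $\mathcal H_*^{-1}$ by $O(\sigma)$. So the continuous map

$$X\mapsto\mathcal H^{-1}P_T\big(D(X)-\lambda Z-N\big)$$

sends the set $|X-\lambda X_*|_\infty\le\lambda$ into the smaller set $|X-\lambda X_*|_\infty\le C\delta\lambda$. Let $X$ be a fixed point and $\Theta=\Theta(X)$. We check (2).

On $T$, the fixed point equation reads $\Theta^{-1}=S+\lambda Z$. Outside $T$ we have $\Theta_{ij}=0$, and Lemmas 3(a) and 4 give $|(\Theta^{-1}-S)_{ij}|\le(\rho+C\delta)\lambda<\lambda$. It remains to show that $\Theta$ has the sign of $Z$ on the off-diagonal pairs of $T$.

- On $T_0\setminus O$ we have $\Theta_{ij}=(\Omega_*)_{ij}+O(\delta)$, so the signs are preserved.
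- On $O_V$ and on the leaf blocks, $\Theta_{ij}=\sigma(1+O(\sigma))Z_{ij}+O(\lambda)$. This has the right sign and is at most $2\sigma$ in absolute value.
- On the other blocks of $T_1$ we have $\Theta_{ij}=X_{ij}$, and Lemma 3(b) gives $Z_{ij}\Theta_{ij}\ge\lambda$.
- For $O_U$, note that the restriction of $\Sigma$ to $V_{\rm root}$ is within $O(\sigma)$ of the identity in the operator norm. By Lemma 3(c),
$$\Theta_{ij}-\Omega_{ij}=\lambda^2b_L\big(\tfrac14+O(\delta)\big)+O(\lambda)\ge\lambda^2b_L/5-C\lambda.$$
In variant 1, $\Omega_{ij}\ge\sigma/2$, so $\Theta_{ij}>0$. In variant 0, $\Theta_{ij}\ge4\sigma-C\lambda_0\ge3\sigma$. □

*Proof of Theorem 2.* The numbers $\rho$ and $B$ depend only on $K$. Take the largest $g=4^{2m+1}$ with $g^2\le d$. For large $d$ we have $g\ge4B$ and $\log g\ge\frac13\log d$. Put $a=3\log B$.

Let $\Omega_0$ be the direct sum of both variants of every height $L=2,\dots,\bar L$, of one pair of variables with unit variances and covariance $\lambda_0/2$, and of an identity block. Here $\bar L$ is as large as the dimension $p$ allows. The structural claims of the theorem have been checked above. A model of height $L$ has $\sum_lk^{L-l}(g+b_l)\le Ck^L$ variables. Hence $g^{\bar L}\ge k^{\bar L}\ge cp$, and

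$$b_{\bar L}\ge(g/B)^{\bar L}\ge cp^{1-\log B/\log g}\ge cp_*.$$

Since $\eta\le1/2$, problem (1) separates over the blocks.

If $\lambda>\lambda_0$, then $|S_{ij}|\le\lambda$ on the correlated pair, so its edge is estimated as zero. The error is at least $\lambda_0/2$ in both norms, and no threshold restores the edge.

If $\lambda\le\lambda_0$, let $L\le\bar L$ be the largest height with $\lambda^2b_L\le\delta^2$. It exists because $\lambda_0$ is small, and

$$\lambda^2b_L\ge\min\{\delta^2B/g,\ \lambda^2b_{\bar L}\}\ge c\min\{1,\lambda^2p_*\}.$$

Apply Proposition 1 to variant 1 of this height. Each variable of $U_{\rm root}$ has $b_L$ false neighbors with weights of size at least $\lambda$. So the operator norm error is at least $\lambda\sqrt{b_L}$. The entrywise error is at least $\max\{\lambda,\lambda^2b_L/5-C\lambda\}\ge c(\lambda+\lambda^2b_L)$.

If $\lambda^2p_*\ge C$, then $\lambda^2b_L\ge\delta^2B/g$, and Proposition 1 also applies to variant 0. There the false edges $O_U$ receive larger weights than the true edges at the leaves, so thresholding fails. □

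## 4. Maximum likelihood with a known graph

The error in Section 3 starts from the shrinkage of true edges. We now remove the penalty and supply the true graph. For a symmetric set $T$ of pairs containing the diagonal, let $\mathcal S_T$ be the space of symmetric matrices supported on $T$. With $T$ the support of $\Omega_0$, define

$$\hat\Omega_{\rm ML}=\arg\min_{\Omega\in\mathcal S_T,\ \Omega\succ0}\{\operatorname{tr}(\Omega\hat\Sigma)-\log\det\Omega\}.$$

**Theorem 4.** *Let $K>1$ and $n\to\infty$.*

*(a) If $\Omega_0\in\mathcal U(p,d,K)$ with $d$ fixed and $p=o(n^2)$, then $\hat\Omega_{\rm ML}$ exists with probability tending to 1, and*

$$\|\hat\Omega_{\rm ML}-\Omega_0\|=O_P\Big(\sqrt{\frac{\log p}n}+\frac{\sqrt p}n\Big).$$

*(b) For every $\varepsilon>0$ there are $d$ and $c>0$ such that, if $p\ge n^{2+\varepsilon}$, there is a sequence $\Omega_0\in\mathcal U(p,d,K)$ for which, with probability tending to 1, $\hat\Omega_{\rm ML}$ exists and*

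$$\|\hat\Omega_{\rm ML}-\Omega_0\|\ge|\hat\Omega_{\rm ML}-\Omega_0|_\infty\ge c.$$

*The non-zero entries of $\Omega_0$ are at least $n^{-\varepsilon}$ in absolute value.*

*Note.* The edges in (b) are strong enough for column-wise methods to recover the graph whenever $\log p=o(n^{1-2\varepsilon})$. Refitting by maximum likelihood then turns a consistent estimator into an inconsistent one. Any penalized estimator that equals $\hat\Omega_{\rm ML}$ with probability tending to 1 is inconsistent on these models too.

The cause is a bias of order $1/n$ in each of many parameters, which accumulates as in the examples of Neyman and Scott (1948). For positive definite $\Omega\in\mathcal S_T$, $\Sigma=\Omega^{-1}$ and $\boldsymbol x\sim\mathcal N(0,\Sigma)$, define

$$\begin{gathered}\mathcal HX=P_T(\Sigma X\Sigma)\quad(X\in\mathcal S_T),\qquad\mathcal PY=\mathcal H^{-1}P_T(\Sigma Y\Sigma),\\ \xi=\mathcal H^{-1}P_T(\boldsymbol x\boldsymbol x^T-\Sigma),\qquad R=E(\xi\Sigma\xi),\qquad\beta=\mathcal PR.\end{gathered}\tag{8}$$

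Under A2, the maps $\mathcal H^{-1}$ and $\mathcal P$ are bounded for the Frobenius norm, and $\mathcal P$ is the identity on $\mathcal S_T$. The matrix $\beta/n$ is the leading term of the bias. The next lemma, proved in the Appendix, shows that a single entry of $\beta$ can be almost as large as the square root of the dimension.

**Lemma 5.** *Let $K>1$ and $0<\epsilon<1/12$. There are constants $d,k$ and numbers $\mu_L\ge k^{(1/2-3\epsilon)L}$ with $\mu_{L+1}\le C\mu_L$ such that the following holds. For every large $L$ there is $\Omega\in\mathcal U(q,d,K)$, with $q\le Ck^L$ and non-zero entries at least $k^{-4\epsilon L}$ in absolute value, such that, with $T$ the support of $\Omega$,*

$$c\mu_L\le|\beta|_\infty\le|\beta|_4\le C\mu_L.$$

*Proof of Theorem 4.* Centering the data only replaces $n$ by $n-1$ and rescales the estimator by $n/(n-1)$. So we may take $\hat\Sigma=n^{-1}\sum_t\boldsymbol x_t\boldsymbol x_t^T$. We use (8) at $\Omega_0$ and write $\Sigma$ for $\Sigma_0$.

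Two facts are used repeatedly. First, bounded degree gives $\|X\|\le C|X|_\infty$ and $\|X^2\|_F\le C|X|_4^2$ for $X\in\mathcal S_T$. By Hölder's inequality for Schatten norms, $\|XYX\|_F\le C\|Y\||X|_4^2$. Second, suppose that $\Theta\in\mathcal S_T$ has eigenvalues in $[1/(2K),2K]$, and that the gradient $P_T(\hat\Sigma-\Theta^{-1})$ has Frobenius norm $\zeta\le c$. By local strong convexity, $\hat\Omega_{\rm ML}$ then exists and $\|\hat\Omega_{\rm ML}-\Theta\|_F\le C\zeta$.

(a) Put $\Delta_1=-\mathcal H^{-1}P_T(\hat\Sigma-\Sigma)$. Each entry is an average of $n$ i.i.d. centered Gaussian quadratic forms with bounded variance. Therefore

$$\|\Delta_1\|=O_P\big(\sqrt{\log p/n}\big),\qquad|\Delta_1|_4^2=O_P(\sqrt p/n).$$

The gradient at $\Theta=\Omega_0+\Delta_1$ is $-P_T(\Sigma\Delta_1\Theta^{-1}\Delta_1\Sigma)$. Its Frobenius norm is $O_P(\sqrt p/n)$, and (a) follows.

(b) We first show that if $p\le n^{5/2}$ and $|\beta/n|_4$ is at most a sufficiently small constant, then $\hat\Omega_{\rm ML}$ exists with probability tending to 1 and

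$$|\hat\Omega_{\rm ML}-\Omega_0-\beta/n|_\infty\le C|\beta/n|_4^2+o_P(1).\tag{9}$$

Put $\Delta_2=\mathcal P(\Delta_1\Sigma\Delta_1)$, so that $E\Delta_2=\beta/n$. An entry of $\Delta_2$ has the form $f=\operatorname{tr}(Y\Delta_1\Sigma\Delta_1)$, with $Y$ symmetric and $\|Y\|_F\le C$. Its gradient with respect to $\hat\Sigma$ is

$$D=-\mathcal H^{-1}P_T(Y\Delta_1\Sigma+\Sigma\Delta_1Y)\in\mathcal S_T,\qquad\|D\|_F\le C\|\Delta_1\|.$$

The rows of $D$ have at most $d+1$ non-zero entries, so the Gaussian Poincaré inequality gives

$$\operatorname{Var}f\le\frac CnE\operatorname{tr}(D\hat\Sigma D)\le\frac CnE\big(\|\Delta_1\|^2\max_i\hat\sigma_{ii}\big)\le\frac{C\log n}{n^2}.$$

As $f$ is a polynomial of degree four in Gaussian variables, hypercontractivity bounds its fourth central moment by $C(\operatorname{Var}f)^2$. Summing over the entries gives $|\Delta_2-\beta/n|_4=o_P(1)$.

Let $\Delta=\Delta_1+\Delta_2$ and $\Theta=\Omega_0+\Delta$. With probability tending to 1, the eigenvalues of $\Theta$ lie in $[1/(2K),2K]$ and $\|\Delta_1\|\le1$. The gradient at $\Theta$ is $-P_T(\Sigma Y'\Sigma)$, where

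$$Y'=\Delta\Theta^{-1}\Delta-\Delta_1\Sigma\Delta_1=\Delta_1(\Theta^{-1}-\Sigma)\Delta_1+\Delta_1\Theta^{-1}\Delta_2+\Delta_2\Theta^{-1}\Delta_1+\Delta_2\Theta^{-1}\Delta_2.$$

We have $\|\Delta_2\|_F\le C\sqrt p\|\Delta_1\|^2$ and $\|\Theta^{-1}-\Sigma\|_F\le C\sqrt p\|\Delta_1\|$. Thus

$$\|Y'\|_F\le C\sqrt p\,\|\Delta_1\|^3+C|\Delta_2|_4^2\le C|\beta/n|_4^2+o_P(1),$$

which proves (9).

Now fix a small $\delta>0$, and apply Lemma 5 with the largest $L$ such that $\mu_L\le\delta n$. Then $\mu_L\ge c\delta n$ and $k^L\le n^{2/(1-6\epsilon)}$. If $\epsilon$ is small enough, then $q\le\min\{n^{2+\varepsilon},n^{5/2}\}$ for large $n$, and $k^{-4\epsilon L}\ge n^{-\varepsilon}$. Take $\Omega_0=\Omega\oplus I_{p-q}$. The likelihood separates over the blocks. By (9), the entrywise error on the first block is at least $c\delta-C\delta^2-o_P(1)$, with $c$ and $C$ independent of $\delta$. Taking $\delta$ small completes the proof. □

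## 5. Discussion

Row sparsity and bounded eigenvalues are enough to estimate a concentration matrix from $O(\log p)$ observations, but they are not enough for the two main likelihood methods. Both fit all entries jointly, and can collect small biases from the whole graph into a few rows. Some further hypothesis, such as the Hessian conditions in the existing theory, is therefore necessary. Theorem 2 also shows that the graphical lasso can report hubs of polynomial degree when all true degrees are bounded.

These are worst-case results. The degrees in our examples are constant but very large, and we make no claim about how often such behavior occurs in practice. We have not determined the constant in the exponent $1-\Theta(1/\log d)$. The entrywise and thresholding statements of Theorem 2 require the penalty to dominate the noise. For the correlation-based estimator, Corollary 1 leaves open the choice $\lambda\sim\sqrt{2\log p/n}$.

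## Appendix A: Derivation of the bias

We use the model of Section 3.1 with $B=g$. Then $V_\nu$ is a single copy of $\mathbb G$, and $k=3\gamma^2$. Take $g$ so large that $3\rho^2\gamma/4\ge2k^{1/2-\epsilon}$. Let $A_l=(J_l-F_l)/4$, the indicator of the level $l$ pairs with $\varphi(u+v)=-3$. Let $T_2$ be the support of $A=\sum_lA_l$. For $X$ supported on $T_2$, put

$$\mathcal H_2X=P_{T_2}(\Sigma_*X\Sigma_*)=X+\rho^2P_{T_2}\mathcal KX.$$

This operator is positive definite. In contrast with Lemma 2, its inverse is large for $|\cdot|_\infty$. Define

$$t_0=1,\qquad t_l=1-\frac{3\rho^4}{16t_{l-1}}\in[\tfrac12,1],\qquad G_l=\prod_{j<l}\frac{3\rho^2\gamma}{4t_j}.$$

**Lemma 6.** *We have $|\mathcal H_2^{-1}Y|_4\le CG_L|Y|_\infty$. The root block of $\mathcal H_2^{-1}A_1$ has an entry of at least $cG_L$.*

*Proof.* Let $\mathcal H_2X=Y$ with $|Y|_\infty\le1$. Write $X_\nu,Y_\nu$ for the blocks at $\nu$, and $\bar x_\nu,\bar y_\nu$ for their averages over the $g^2/4$ pairs in $T_2$. On these pairs, let $\mathbf 1$ have entries 1 and let $\mathbf e_a$ have entries $\kappa_a\chi_a(u+v)$. Lemma 1 gives

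$$\sum_a\mathbf e_a=-3\gamma\mathbf 1,\qquad\langle\mathbf 1,\mathbf e_a\rangle=-\frac{g^2}{4\gamma}.$$

The equation at $\nu$ is

$$X_\nu+\frac{\rho^2}4\sum_a\bar x_{\nu a}\mathbf e_a+c_\nu\mathbf 1=Y_\nu,\qquad c_{\nu a}=\frac{\rho^2}{g^2}\langle X_\nu,\mathbf e_a\rangle,\quad c_{\rm root}=0,\tag{10}$$

where the sum is absent at leaves. Note that $\sum_ac_{\nu a}=-\frac34\rho^2\gamma\bar x_\nu$. Averaging (10) and using induction on the level $l$ of $\nu$, we obtain

$$t_l\bar x_\nu+c_\nu=h_\nu,\qquad\text{where}\quad h_\nu=\bar y_\nu+\frac{\rho^2}{4\gamma t_{l-1}}\sum_ah_{\nu a}.\tag{11}$$

Since $k\rho^2/(4\gamma t_{l-1})=G_l/G_{l-1}\ge2$, we have $|h_\nu|\le2G_l$. For $Y=A_1$ we get $\bar x_{\rm root}=G_L/(G_1t_L)$, which is the second claim.

For $l\ge1$, substituting (11) for the children into (10) gives

$$X_\nu-\frac{\rho^4}{4g^2t_{l-1}}\sum_a\langle X_\nu,\mathbf e_a\rangle\mathbf e_a=-c_\nu\mathbf 1+O(G_l).$$

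By Bessel's inequality, $\sum_a\langle X_\nu,\mathbf e_a\rangle^2\le g^2\|X_\nu\|_F^2$. So the operator on the left has an inverse of norm at most 2. It has $\mathbf 1$ as an eigenvector with eigenvalue $t_l$. Therefore

$$X_\nu=-\frac{c_\nu}{t_l}\mathbf 1+O(G_l),\qquad c_{\nu a}=\frac{\rho^2c_\nu}{4\gamma t_l}+O(G_l),$$

and the first relation also holds at leaves. The second gives $|c_{\nu a}|/G_{l-1}\le\rho^4|c_\nu|/G_l+C$. Working down from the root, we get $|c_\nu|\le CG_l$, and so $|X_\nu|_\infty\le CG_l$. Finally, $(G_l/G_{l-1})^4\ge2k$ implies

$$|X|_4^4\le C\sum_lk^{L-l}G_l^4\le CG_L^4.\qquad\square$$

*Proof of Lemma 5.* We compare two supports, and show that at least one has a large bias. The first is $T^{(0)}=T_0\cup T_2\cup T_2^T$. The second, $T^{(1)}$, has in addition one new variable for each leaf $\nu$, joined to every variable of $W_\nu=U_\nu\cup V_\nu$. Both have bounded degree and $q\asymp k^L$ variables. For small $|s|$, let

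$$\Omega(s)=\Omega_*+s(A+A^T),$$

extended by the identity on the new variables. Write $\Sigma(s),\mathcal P_s,R(s),\beta(s)$ for the quantities in (8), for either support.

*Smoothness.* Let $E_\alpha$ be the standard orthonormal basis of $\mathcal S_T$. The covariance operator of $\xi$ is $2\mathcal H^{-1}$, so $R=2\sum_\alpha(\mathcal H^{-1}E_\alpha)\Sigma E_\alpha$. For a unit vector $v$, the map $X\mapsto Xv$ on $\mathcal S_T$ has squared Hilbert–Schmidt norm at most $d+1$. By the Cauchy–Schwarz inequality, for any matrix $Y$ and any operator $\mathcal B$ on the Hilbert space $\mathcal S_T$,

$$\Big\|\sum_\alpha(\mathcal BE_\alpha)YE_\alpha\Big\|\le(d+1)\|\mathcal B\|\|Y\|.$$

The derivatives of $R$ with respect to $\Omega$ are sums of expressions of this form. Hence, along any direction of bounded operator norm, $R$ and its first two derivatives have operator norm $O(1)$. It follows that $\beta$ and its first two derivatives have Frobenius norm $O(\sqrt q)$.

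*Upper bound.* The definitions (8) are equivariant under changes of sign of the variables. Changing the sign of all of $V$ replaces $s$ by $-s$, and changing the sign of a new variable leaves $\Omega(s)$ unchanged. So $\beta(0)$ is supported on $T_0$ and the diagonal, and the $T_0$ part of Lemma 2 gives $\|\beta(0)\|\le C$. Likewise $\beta'(0)$ is supported on $T_2\cup T_2^T$. Differentiating $P_T[\Sigma(s)(\beta(s)-R(s))\Sigma(s)]=0$ gives

$$\mathcal H_2P_{T_2}\beta'(0)=P_{T_2}\frac{d}{ds}\Big[\Sigma(s)\big(R(s)-\beta(0)\big)\Sigma(s)\Big]_{s=0}.$$

The right side has bounded entries. By Lemma 6, $|\beta'(0)|_4\le CG_L$ for both supports.

*Lower bound.* Let $z$ be the new variable at the leaf $\nu$, and let $\Sigma_\nu(s)$ be the restriction of $\Sigma(s)$ to $W_\nu$. The block of $\xi$ on the old variables is the same for the two supports. For $T^{(1)}$, the entries of $\xi$ between $W_\nu$ and $z$ form the vector $\boldsymbol x_z\Sigma_\nu(s)^{-1}\boldsymbol x_{W_\nu}$, which has covariance $\Sigma_\nu(s)^{-1}$. On the old variables, the two versions of $\beta(s)$ therefore differ by

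$$\mathcal P_sR_1(s),\qquad R_1(s)=\bigoplus_{\text{leaves }\nu}\Sigma_\nu(s)^{-1},$$

where $R_1$ is zero away from the leaves. The matrix $R_1(0)$ is diagonal, and so is fixed by every $\mathcal P_s$. The derivative of the difference at 0 is thus $\mathcal P_0R_1'(0)$.

The $U\times V$ part of $R_1'(0)$ is the restriction of $\Sigma_*A\Sigma_*$ to the leaf blocks. By (6), it equals $A_0-\rho^2J_0/(4\gamma)$. Also by (6),

$$P_{T_2}(\Sigma_*J_0\Sigma_*)=A_0-3\rho^2\gamma A_1,\qquad\mathcal H_2A_0=A_0-\tfrac34\rho^2\gamma A_1.$$

Hence the $U\times V$ part of $\mathcal P_0R_1'(0)$ is

$$\Big(1-\frac{\rho^2}{4\gamma}\Big)A_0+\frac{9\rho^4}{16}\mathcal H_2^{-1}A_1.$$

By Lemma 6, this has an entry of at least $cG_L$. So $|\beta'(0)|_\infty\ge cG_L$ for at least one of the two supports. Call that support $T$.

*Conclusion.* Put $s=k^{-2\epsilon L}$ and $\mu_L=sG_L$. Since $G_L\ge k^{(1/2-\epsilon)L}$, the numbers $\mu_L$ have the stated properties. Obtain $\Omega$ from $\Omega(s)$ by placing $s^2$ at every pair of $T$ where $\Omega(s)$ vanishes. For large $L$, the matrix $\Omega$ satisfies A2, has support exactly $T$, and has non-zero entries at least $s^2$ in absolute value. By smoothness, its bias satisfies

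$$\|\beta-\beta(0)-s\beta'(0)\|_F\le Cs^2\sqrt q=o(\mu_L).$$

Since $\epsilon<1/12$, we also have $|\beta(0)|_4\le Cq^{1/4}=o(\mu_L)$. The two bounds on $\beta'(0)$ now give the lemma. □

## References

Benedek, A. and Panzone, R. (1961). The spaces $L^p$, with mixed norm. *Duke Math. J.* 28.

Bickel, P. J. and Levina, E. (2008). Covariance regularization by thresholding. *Ann. Statist.* 36.

Cai, T. T., Liu, W. and Luo, X. (2011). A constrained $\ell_1$ minimization approach to sparse precision matrix estimation. *J. Amer. Statist. Assoc.* 106.

Cai, T. T., Liu, W. and Zhou, H. H. (2016). Estimating sparse precision matrix: optimal rates of convergence and adaptive estimation. *Ann. Statist.* 44.

d'Aspremont, A., Banerjee, O. and El Ghaoui, L. (2008). First-order methods for sparse covariance selection. *SIAM J. Matrix Anal. Appl.* 30.

Dempster, A. P. (1972). Covariance selection. *Biometrics* 28.

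Fan, J., Xue, L. and Zou, H. (2014). Strong oracle optimality of folded concave penalized estimation. *Ann. Statist.* 42.

Friedman, J., Hastie, T. and Tibshirani, R. (2008). Sparse inverse covariance estimation with the graphical lasso. *Biostatistics* 9.

Heinävaara, O., Leppä-aho, J., Corander, J. and Honkela, A. (2016). On the inconsistency of $\ell_1$-penalised sparse precision matrix estimation. *BMC Bioinformatics* 17.

Janková, J. and van de Geer, S. (2018). Inference in high-dimensional graphical models. arXiv:1801.08512.

Kelner, J., Koehler, F., Meka, R. and Moitra, A. (2020). Learning some popular Gaussian graphical models without condition number bounds. *NeurIPS* 33.

Lam, C. and Fan, J. (2009). Sparsistency and rates of convergence in large covariance matrix estimation. *Ann. Statist.* 37.

Loh, P.-L. and Wainwright, M. J. (2017). Support recovery without incoherence: a case for nonconvex regularization. *Ann. Statist.* 45.

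Mazumder, R. and Hastie, T. (2012). Exact covariance thresholding into connected components for large-scale graphical lasso. *J. Mach. Learn. Res.* 13.

Meinshausen, N. (2008). A note on the Lasso for Gaussian graphical model selection. *Statist. Probab. Lett.* 78.

Meyers, N. G. (1963). An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. *Ann. Scuola Norm. Sup. Pisa* 17.

Neyman, J. and Scott, E. L. (1948). Consistent estimates based on partially consistent observations. *Econometrica* 16.

Ravikumar, P., Wainwright, M. J., Raskutti, G. and Yu, B. (2011). High-dimensional covariance estimation by minimizing $\ell_1$-penalized log-determinant divergence. *Electron. J. Stat.* 5.

Ren, Z., Sun, T., Zhang, C.-H. and Zhou, H. H. (2015). Asymptotic normality and optimalities in estimation of large Gaussian graphical models. *Ann. Statist.* 43.

Rothman, A. J., Bickel, P. J., Levina, E. and Zhu, J. (2008). Sparse permutation invariant covariance estimation. *Electron. J. Stat.* 2.

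Sun, T. and Zhang, C.-H. (2013). Sparse matrix inversion with scaled Lasso. *J. Mach. Learn. Res.* 14.

Wang, M. and Allen, G. I. (2021). Thresholded graphical lasso adjusts for latent variables: application to functional neural connectivity. arXiv:2104.06389.

Witten, D. M., Friedman, J. H. and Simon, N. (2011). New insights and faster computations for the graphical lasso. *J. Comput. Graph. Statist.* 20.

Yuan, M. and Lin, Y. (2007). Model selection and estimation in the Gaussian graphical model. *Biometrika* 94.

Zhou, S., Rütimann, P., Xu, M. and Bühlmann, P. (2011). High-dimensional covariance estimation based on Gaussian graphical models. *J. Mach. Learn. Res.* 12.
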